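\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark}{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hyp}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\se}{\mathsf e}
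\newcommand{\sh}{\mathsf h}

\begin{document}
\title{Lipschitz Spinors and Horospheres in Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zymaris, extending work of Mathews and of Mathews and Varsha, has identified two-component Lipschitz spinors with spin decorated horospheres in real hyperbolic space of any dimension.

We determine which Riemannian symmetric spaces of noncompact type carry a correspondence of this kind: they are exactly those whose compact dual is a spin manifold. For each such space, of any rank, we construct Lipschitz spinors and match them equivariantly with spin multiflags and spin decorated horospheres.

A Clifford-valued bracket computes the lambda lengths between these horospheres and yields noncommutative Ptolemy relations. We also prove that real hyperbolic spaces are the only ones in which five of the lambda lengths between four horospheres determine the sixth.
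\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\subsection{Background}
Penrose and Rindler \cite{PR} picture a vector of $\C^2$ as a flag on the light-cone, and Penner \cite{Pen} turns points of the light-cone into horospheres. Mathews \cite{Mat} combined the two ideas into a bijection between non-zero complex spinors and spin decorated horospheres in $\hyp^3$. Under it, determinants become lambda lengths and the Pl\"ucker relation becomes Ptolemy's. Mathews and Varsha \cite{MV} treated $\hyp^4$ using quaternions. Zymaris \cite{Zym} then treated every $\hyp^{n+2}$, using pairs of elements of a Lipschitz group. His theorem is the most general one of this kind that we know of.

All of these results concern constant curvature, where isometries are $2\times2$ Clifford matrices. Horospheres and spin frames, however, exist in every symmetric space of noncompact type. We decide here in which of these spaces they are described by spinors.

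Several related constructions are known. Undecorated horospheres are encoded by highest weight vectors of spherical representations \cite{HelG}. For a \emph{linear} semisimple group $G$ it is classical that $G/N$ embeds in some representation. For split groups, Fock and Goncharov \cite{FG} study configurations in $G/N$ through invariants of edges and triangles. Noncommutative Ptolemy relations appear in work of Berenstein and Retakh \cite{BR}, and are realised by decorated Lagrangians in \cite{AGRW}. Metric Ptolemy theorems in rank one are given in \cite{Pla,LS}, and vector-valued cross ratios in higher rank in \cite{Bey}.

We use four ideas from Lie theory: the spin criterion of Cahen and Gutt \cite{CG}, the principal $\mathfrak{sl}_2$ of Kostant and Rallis \cite{KR}, the extension of representations of $M$ to highest weight modules (Wallach, Kostant; see \cite{Kos}), and Kostant's quadrics for a highest weight orbit (see \cite{Lic}).

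\subsection{Key Results}
Let $X$ be a Riemannian symmetric space of noncompact type, $X^c$ its simply connected compact dual, and $G$ the spin double cover of its connected isometry group. When $X^c$ is spin, we construct an algebra $\A$ from the Clifford algebra of a tangent space to a horosphere, a Lipschitz group $\Gamma\subset\A$, and a finite-dimensional representation $E$ of $G$ which is also a right $\A$-module. A \emph{Lipschitz spinor} is an element of $E$ which satisfies a quadratic equation, and whose extremal components lie in $\Gamma\cup\{0\}$ and do not all vanish.

\begin{theorem*}[Spinor-Horosphere Correspondence for Symmetric Spaces]
If $X^c$ is spin, the following spaces are $G$-equivariantly diffeomorphic:
\begin{enumerate}[label=\roman*)]
\item the Lipschitz spinors in $E$,
\item the spin multiflags,
\item the spin decorated horospheres in $X$.
\end{enumerate}
If $X^c$ is not spin, the spin decorated horospheres admit no equivariant injection into any finite-dimensional representation of $G$.
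\end{theorem*}
\noindent For $X=\hyp^{n+2}$ the construction returns exactly the spinors of \cite{Zym} (Proposition \ref{prop:real}). New cases include the quaternionic hyperbolic spaces, the octonionic hyperbolic plane, the complex hyperbolic spaces of odd complex dimension, and the symmetric spaces of all complex semisimple groups. The negative statement applies, for example, to complex hyperbolic spaces of even complex dimension and to $SL(3,\R)/SO(3)$. Theorem \ref{thm:explicit} gives the correspondence in coordinates.

Two spin decorated horospheres with opposite centres are separated by a vector-valued distance $D$ and a spin rotation $s$. Their lambda length is $e^{\mu(D)}s$, for an explicit linear map $\mu$ into the centre of $\A$. In $\hyp^{n+2}$, $\mu(D)$ is half the signed distance.

\begin{theorem*}[Lambda Lengths and Ptolemy Relations]
Suppose $X^c$ is spin. There is an invariant sesquilinear bracket $E\times E\to\A$ with $\lambda_{12}=\{\kappa_1,\kappa_2\}$. For $k$ sufficiently large and $k$ generic reference horospheres, any two further horospheres $x,y$ satisfy
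\[\lambda_{xy}=\sum_{i,j=1}^k\lambda_{xi}Q_{ij}\lambda_{jy},\]
where $Q$ is any generalised inverse of the matrix $(\lambda_{ij})$.
\end{theorem*}
\noindent The case $k=2$ is the relation of \cite{MV,Zym}. We do not compute the least $k$ in general, but we show that no four-horosphere relation of that kind holds elsewhere.

\begin{theorem*}[Rigidity of the Four-Horosphere Relation]
Five of the six relative positions $(D,s)$ of four pairwise opposite spin decorated horospheres always determine the sixth if and only if $X$ is a real hyperbolic space, up to scale.
\end{theorem*}

\section{Spin Isometries, Clifford Algebras, and Lipschitz Spinors}
\subsection{The Spin Isometry Group}
We use the standard structure theory of \cite{Hel,Kna}. Let $X$ be oriented and of rank $r$, and let $G_0$ be the identity component of its isometry group. A point $o\in X$ gives a Cartan involution $\theta$ and a decomposition $\fg=\fk\oplus\fp$, with $\fp=T_oX$. Let $B$ be the invariant symmetric form on $\fg$ extending the metric on $\fp$.

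Fix a maximal abelian subspace $\fa\subset\fp$, with restricted roots $\Sigma$, coroots $\alpha^\vee\in\fa$, simple roots $\alpha_1,\dots,\alpha_r$ and open chamber $\fa^+$. Let $\fn$ be the sum of the positive root spaces, $\fm$ the centraliser of $\fa$ in $\fk$, and $\fl=\fm\oplus\fa$. Write $\fs$ for the orthogonal complement of $\fa$ in $\fp$.

A \emph{frame} at $x$ is an oriented linear isometry $\fp\to T_xX$. As $X$ is contractible it has a unique spin structure, a principal $\Spin(\fp)$-bundle whose points are \emph{spin frames}.

\begin{definition}
The {\normalfont spin isometry group} $G$ consists of the automorphisms of the spin frame bundle which lift elements of $G_0$. It is a central extension of $G_0$ by $\{\pm1\}$, possibly disconnected.
\end{definition}
\noindent Fix a spin frame $F_0$ over the identity frame at $o$. The spin frames $gF_0$, $g\in G$, are called \emph{adapted}; in real hyperbolic space every spin frame is adapted. The stabiliser $K\subset G$ of $o$ is identified with a subgroup of $\Spin(\fp)$ by $kF_0=F_0k$. The centraliser $M$ of $\fa$ in $K$ then lies in $\Spin(\fs)\subset\Cl^+(\fs)$.

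Put $A=\exp\fa$, $N=\exp\fn$, $L=MA$ and $P=LN$, all in $G$. Then $G=KAN$, and $G/P$ is the space of Weyl chambers at infinity. We write $\infty$ for the chamber $P$.

\subsection{The Half-Turn}
Let $\sh\in\fa$ satisfy $\alpha_j(\sh)=2$ for all $j$. It is the sum of the coroots of the indivisible positive roots, so $\sh=\sum t_j\alpha_j^\vee$ with $t_j>0$. Choose $\se_j\in\fg_{\alpha_j}$, scaled so that $[\se_j,-\theta\se_j]=t_j\alpha_j^\vee$, and set
\[\se=\sum_j\se_j,\qquad w=\exp\left(-\tfrac\pi2(\se+\theta\se)\right)\in K.\]

\begin{lemma}\label{lem:turn}
The element $w$ represents the longest element of the Weyl group, its square $\varepsilon=w^2$ is $\pm1$, and
\begin{equation}\label{eq:braid}
w^{-1}\exp(-\se)w=\pm\exp(\se)\,w\exp(\se).
\end{equation}
\end{lemma}
\begin{proof}
A difference of distinct simple roots is not a root, so $(\se,\sh,-\theta\se)$ is an $\mathfrak{sl}_2$-triple. It integrates to a map $SL(2,\R)\to G_0$, under which $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ goes to the image of $w$. Identity \eqref{eq:braid} holds in $SL(2,\R)$, hence in $G$ up to sign. Since $w$ negates the regular element $\sh$, it normalises $\fa$ and sends $\fa^+$ to $-\fa^+$. The eigenvalues of $\operatorname{ad}\sh$ are even, so $w^2$ acts trivially on $\fg$.
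\end{proof}
\noindent Thus $l^*=w^{-1}l^{-1}w$ is an anti-involution of $L$. Fix representatives $\mathcal W\subset K$ for the Weyl group, including $1$ and $w$. The Bruhat decomposition is $G=\bigsqcup_{u\in\mathcal W}NuLN$. The cell $NwLN$ is open, dense, and diffeomorphic to $N\times L\times N$. Chambers $g_1P$, $g_2P$ are \emph{opposite} when $g_1^{-1}g_2$ lies in this cell. Note that
\begin{equation}\label{eq:inverse}
(NwlN)^{-1}=Nw\,\varepsilon l^*N.
\end{equation}

\subsection{The Compact Dual}
Let $G_\C$ be the simply connected group with Lie algebra $\fg_\C$. Let $\widehat G$, $\widehat K$, $U$ be its connected subgroups with Lie algebras $\fg$, $\fk$, $\fk\oplus i\fp$. Then $U$ is compact and simply connected, $\widehat K=U^\theta$, and $X^c=U/\widehat K$. The first assertion below is a form of the criterion in \cite{CG}.

\begin{proposition}\label{prop:dual}
The manifold $X^c$ is spin if and only if $\widehat G\to G_0$ lifts to a homomorphism $\tau:\widehat G\to G$. If $X^c$ is not spin, then $-1\in G$ acts trivially in every finite-dimensional representation.
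\end{proposition}
\begin{proof}
Since $\widehat G$ retracts onto $\widehat K$, the lift exists exactly when $\widehat K\to SO(\fp)$ lifts to $\Spin(\fp)$. In that case $U\times_{\widehat K}\Spin(\fp)$ is a spin structure on $X^c$.

Conversely, $\pi_2(X^c)\to\pi_1(\widehat K)$ is onto. So the image in $SO(\fp)$ of any loop in $\widehat K$ is a clutching function for the pullback of $TX^c$ to a $2$-sphere. If $X^c$ is spin, these loops all lift to closed loops in $\Spin(\fp)$, and the homomorphism lifts.

Let $\widetilde G$ be the universal cover of $G_0$. If $\tau$ does not exist, some element of $\ker(\widetilde G\to\widehat G)$ maps to $-1\in G$. Every finite-dimensional representation of $\widetilde G$ factors through $\widehat G$, because its complexified derivative integrates to $G_\C$.
\end{proof}

\noindent\textbf{For the rest of this section we assume that $X^c$ is spin.} Let $H_j=(2\alpha_j)^\vee$ if $2\alpha_j\in\Sigma$, and $H_j=\alpha_j^\vee$ otherwise. We need two standard facts.
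\begin{enumerate}[label=(F\arabic*)]
\item The lattice $\{H\in\fa:\exp(\pi iH)\in\widehat K\}=\{H\in\fa:\exp(2\pi iH)=1\}$ is spanned by the restricted coroots, and so has basis $H_1,\dots,H_r$ \cite[Ch.~VII, \S8]{Hel}.
\item The centraliser $\widehat M$ of $\fa$ in $\widehat K$ is generated by its identity component and its central subgroup $\widehat K\cap\exp(i\fa)$ \cite[Theorem 7.53]{Kna}.
\end{enumerate}
As $M=\pm\tau(\widehat M)$, the elements
\[\gamma_j=\tau(\exp\pi iH_j)\in\Spin(\fs)\]
are central in $M$ and square to $1$.

\subsection{The Lipschitz Group}
Let $\A_0$ be the commutant of $\gamma_1,\dots,\gamma_r$ in $\Cl^+(\fs)$, and let $\A=\A_0^r$ be the product algebra. We embed $M\subset\A_0$ diagonally in $\A$.

For $\chi\in\{\pm1\}^r$ and $1\le k\le r$, place $\prod_j\frac12(1+\chi_j\gamma_j)$ in the $k$th factor of $\A$. We call the non-zero elements $z=z_{\chi,k}$ so obtained \emph{blocks}. They are orthogonal central idempotents with sum $1$. Given an integer $c$, define $\nu_z\in\fa^*$ and $\mu:\fa\to\A$ by
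\begin{equation}\label{eq:nu}
\nu_z(H_j)=2c+2\delta_{jk}-\tfrac12(1-\chi_j),\qquad \mu(D)=\sum_z\nu_z(D)z.
\end{equation}
The last term in $\nu_z$ ensures the parity condition
\begin{equation}\label{eq:parity}
\gamma_jz=(-1)^{\nu_z(H_j)}z.
\end{equation}

Choose a maximal abelian $\ft\subset\fm$, and a positive system for the Cartan subalgebra $(\ft\oplus\fa)_\C$ containing the roots of $\fn_\C$. Under left multiplication by $\fm$, each $z\A_\C$ is a sum of irreducibles, with highest weights $\sigma$ independent of $c$. For a positive root $\beta$,
\[\langle\sigma+\nu_z,\beta\rangle=\langle\sigma,\beta\rangle+\langle\nu_z,\beta|_\fa\rangle.\]
This is non-negative if $\beta|_\fa=0$, and tends to infinity with $c$ otherwise. \emph{We fix $c$ to be the least integer for which every $\nu_z$ is strictly dominant and every $\sigma+\nu_z$ is dominant.}

\begin{definition}[Lipschitz Group]
Define the homomorphism $\rho:L\to\A^\times$ by $\rho(s\exp D)=e^{\mu(D)}s$, for $s\in M$ and $D\in\fa$. The {\normalfont Lipschitz group of $X$} is $\Gamma=\rho(L)$. We also write $\rho$ for the derivative $\fl\to\A$.
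\end{definition}

\begin{lemma}\label{lem:algebra}
The $\nu_z$ span $\fa^*$, and $\rho$ is injective. The algebra $\A$ is semisimple, and has an anti-involution $*$ with $\rho(l)^*=\rho(l^*)$.
\end{lemma}
\begin{proof}
Fix a $\chi$ which occurs in a block. The matrix $(\nu_{z_{\chi,k}}(H_j))$ has the form $(2\delta_{jk}+b_j)$, with determinant $2^{r-1}(2+\sum b_j)$. Its entries are positive, so the determinant is positive and the $\nu_z$ span. If $\rho(s\exp D)=1$, then the integer powers of $e^{\mu(D)}=s^{-1}$ are bounded. Hence $D=0$ and $s=1$.

Write $\bar a$ for reversal in $\Cl^+(\fs)$, so that $\bar s=s^{-1}$ on $\Spin(\fs)$. Reversal fixes each $\gamma_j$, so preserves $\A_0$. Left multiplications by $a$ and $\bar a$ are adjoint for the standard positive definite inner product. Thus $\A_0$, and with it $\A$, is semisimple.

There is an involution $\iota$ of $\{1,\dots,r\}$ with $\operatorname{Ad}(w)H_j=-H_{\iota j}$, and so $w^{-1}\gamma_jw=\gamma_{\iota j}$. Conjugation by $w\in\Spin(\fp)$ therefore preserves $\A_0$. Put $(a^*)_k=w^{-1}\bar a_{\iota k}w$. This is an anti-involution because $w^2=\pm1$. It agrees with $*$ on $M$, and \eqref{eq:nu} gives $\mu(H_j)^*=\mu(H_{\iota j})$, which is the required identity on $A$.
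\end{proof}

\subsection{The Spinor Module}
Let $\fl$ act on $\A$ by left multiplication through $\rho$, and let $\fn$ act by zero.

\begin{definition}
The {\normalfont spinor module} $E$ is the quotient of $\mathcal U(\fg)\otimes_{\mathcal U(\fl\oplus\fn)}\A$ by the intersection of its $\fg$-submodules of finite codimension. The {\normalfont base spinor} $\kappa_0$ is the class of $1\otimes1$.
\end{definition}
\noindent That intersection is preserved by all $\fg$-endomorphisms, so $E$ has a right action of $\A$ commuting with $\fg$. By construction, every $(\fl\oplus\fn)$-map from $\A$ to a finite-dimensional $\fg$-module induces a $\fg$-map on $E$. The integrality argument below is of the kind used in \cite{Kos}.

\begin{proposition}\label{prop:module}
The module $E$ is finite-dimensional, and carries an action of $G$ integrating that of $\fg$, in which $-1$ acts as $-1$. Moreover:
\begin{enumerate}[label=\roman*)]
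\item $n\kappa_0=\kappa_0$ for $n\in N$, and $l\kappa_0=\kappa_0\rho(l)$ for $l\in L$;
\item $a\mapsto\kappa_0a$ is injective on $\A$;
\item $\kappa_0z\A$ is the $\nu_z$-weight space of $Ez$, and every other $\fa$-weight of $Ez$ is $\nu_z$ minus a non-empty sum of positive roots.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S\subset z\A_\C$ be an irreducible $\fm$-module, with highest weight $\sigma$ and highest vector $v$. We first show that $\sigma+\nu_z$ is integral.

The torus $\exp\ft\subset\widehat K$ acts on $v$, through $\tau$, by a character with derivative $\sigma$. By (F1), $\nu_z$ defines a character of $\exp(i\fa)$. The intersection of these tori lies in the group generated by the $\exp\pi iH_j$, so the two characters agree there by \eqref{eq:parity}. They therefore define a character of the maximal torus $\exp(\ft\oplus i\fa)$ of $U$.

The module induced from $S$ is thus a highest weight module with dominant integral highest weight. By complete reducibility, its only non-zero finite-dimensional quotient is the irreducible module $V_{\sigma+\nu_z}$, into which $S$ injects. The definition of $E$ commutes with complexification and direct sums, so
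\[E_\C=\bigoplus V_{\sigma+\nu_z},\]
with one summand for each $S$ in a decomposition of $\A_\C$. This proves finite-dimensionality and ii). Part iii) follows from $Ez=\mathcal U(\theta\fn)\kappa_0z\A$.

Now integrate $E$ to $\widehat G$. The identity $m\kappa_0=\kappa_0\tau(m)$ holds on the identity component of $\widehat M$ by construction, and for $m=\exp\pi iH_j$ by \eqref{eq:parity}. By (F2) it holds on all of $\widehat M$.

In particular, an element $m$ of the central subgroup $\tau^{-1}\{\pm1\}\subset\widehat M$ acts as the scalar $\tau(m)$ on $\kappa_0\A$, hence on $E$. So the action descends to $\tau(\widehat G)$. If $G$ is connected, this is all of $G$. Otherwise $G=\tau(\widehat G)\times\{\pm1\}$, and we let $-1$ act as $-1$. In both cases i) follows.
\end{proof}

\subsection{Lipschitz Spinors}
For $u\in\mathcal W$, the space $u\kappa_0\A$ is the sum over $z$ of the $u\nu_z$-weight spaces of $Ez$. Project $\kappa\in E$ onto it along the remaining weight spaces of each $Ez$, and write the result as $u\kappa_0\,\xi_u(\kappa)$. The elements $\xi_u(\kappa)\in\A$ are the \emph{extremal components} of $\kappa$. They are right $\A$-linear in $\kappa$. We abbreviate $\xi=\xi_1$ and $\eta=\xi_w$; in rank one there are no others.

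\begin{lemma}\label{lem:components}
For $n,n'\in N$, $l\in L$, $u\in\mathcal W$ and $\kappa\in E$:
\begin{enumerate}[label=\roman*)]
\item $\eta(nl\kappa)=\rho(w^{-1}lw)\eta(\kappa)$ and $\xi_u(\kappa)=\eta(wu^{-1}\kappa)$;
\item $\xi_u(nuln'\kappa_0)=\rho(l)$, and $\eta(nuln'\kappa_0)=0$ if $u\ne w$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $N$ changes a weight vector only by terms of strictly higher weight, and $w\nu_z$ is the lowest weight of $Ez$. Elements of $L$ preserve weight spaces, with $lw\kappa_0=w\kappa_0\rho(w^{-1}lw)$, and $wu^{-1}$ permutes them. This gives i).

For ii), apply the same observation to $nuln'\kappa_0=nu\kappa_0\rho(l)$. If $u\neq w$ then $u\nu_z\ne w\nu_z$, because $\nu_z$ is strictly dominant.
\end{proof}

\noindent Let $(X_a),(X^a)$ be $B$-dual bases of $\fg$, and let $(Y_b),(Y^b)$ be $B$-dual bases of $\fl$.

\begin{definition}[Lipschitz Spinor]
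An element $\kappa\in E$ is a {\normalfont Lipschitz spinor} if its extremal components lie in $\Gamma\cup\{0\}$ and are not all zero, and
\begin{equation}\label{eq:quadric}
\sum_aX_a\kappa\otimes X^a\kappa=\sum_b\kappa\rho(Y_b)\otimes\kappa\rho(Y^b)\quad\text{in }E\otimes_\R E.
\end{equation}
The set of Lipschitz spinors is written $S\Gamma$.
\end{definition}
\noindent Equation \eqref{eq:quadric} is a version of Kostant's quadrics \cite{Lic} with coefficients in $\A$. To solve it, we adapt the characterisation of highest weight vectors as the maxima of the norm of the moment map \cite{DF}.

Choose on each $E_\C z$ a Hermitian inner product invariant under the commuting compact groups $U$ (on the left) and $M$ (on the right). Taking real parts gives an inner product $\langle\cdot,\cdot\rangle$ on $E$ for which the $Ez$ are orthogonal. Elements of $\fp$ act symmetrically, while $\fk$ and right multiplication by $\rho(\fm)$ act skew-symmetrically.

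\begin{theorem}\label{thm:orbit}
The map $gN\mapsto g\kappa_0$ is a smooth embedding of $G/N$ in $E$, with image $S\Gamma$.
\end{theorem}
\begin{proof}
\emph{The orbit lies in $S\Gamma$.} Take dual bases adapted to $\fg=\fl\oplus\fn\oplus\theta\fn$. Each term $X_a\otimes X^a$ not coming from $\fl$ has a factor in $\fn$, so $\kappa_0$ satisfies \eqref{eq:quadric}. The equation is $G$-invariant, so it holds on $G\kappa_0$. The condition on components follows from Lemma \ref{lem:components} and the Bruhat decomposition.

\emph{Every Lipschitz spinor lies in the orbit.} Given $\kappa\in S\Gamma$, define $J(\kappa)\in\fp$ by $B(J(\kappa),Y)=\langle Y\kappa,\kappa\rangle$ for $Y\in\fp$. Put $\nu=\sum_z|\kappa z|^2\nu_z$, which is strictly dominant because $\kappa\neq0$. Pair \eqref{eq:quadric} with $\kappa\otimes\kappa$. The terms from $\fk$ and $\fm$ vanish by skew-symmetry, leaving
\[|J(\kappa)|^2=|\nu|^2.\]
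Choose $k\in K$ such that $\kappa'=k^{-1}\kappa$ has $H=J(\kappa')$ in the closure of $\fa^+$. This does not change $\nu$. By Proposition \ref{prop:module} iii),
\[|H|^2=\langle H\kappa',\kappa'\rangle\le\nu(H)\le|\nu||H|=|H|^2.\]
Equality in the second inequality makes $H$ dual to $\nu$, so $H\in\fa^+$. Equality in the first then forces each $\kappa'z$ to have weight $\nu_z$. Hence $\kappa=k\kappa_0a$ for some $a\in\A$.

For some $u$ we have $\xi_u(k\kappa_0)a=\xi_u(\kappa)\in\Gamma$. The factor $\xi_u(k\kappa_0)$ is then non-zero, so lies in $\Gamma$ by the first step. Thus $a=\rho(l)$ for some $l\in L$, and $\kappa=kl\kappa_0$.

\emph{The map is an embedding.} If $g=nuln'$ fixes $\kappa_0$, then $\rho(l)=\xi_u(\kappa_0)$. This forces $u=1$ and $l=1$. So the stabiliser is $N$, and the map is an injective immersion. In the coordinates $G/N\cong K\times\fa$ it is $(k,D)\mapsto k\kappa_0e^{\mu(D)}$. The norms $|\kappa z|=e^{\nu_z(D)}|\kappa_0z|$ recover $D$ continuously, and $K$ is compact, so the inverse is continuous.
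\end{proof}

\subsection{The Bracket}
\begin{proposition}\label{prop:bracket}
There is a unique $G$-invariant real-bilinear map $\{\cdot,\cdot\}:E\times E\to\A$ such that
\[\{\kappa a,\kappa'b\}=a^*\{\kappa,\kappa'\}b,\qquad\{\kappa_0,\kappa\}=\eta(\kappa).\]
It satisfies $\{\kappa',\kappa\}=\varepsilon\{\kappa,\kappa'\}^*$.
\end{proposition}
\begin{proof}
Let $E'$ be the $G$-module of right $\A$-linear maps $E\to\A$. By Lemma \ref{lem:components} i), the element $a^*\eta\in E'$ is fixed by $N$, and
\[l\cdot(a^*\eta)=a^*\rho(l^*)\eta=(\rho(l)a)^*\eta.\]
So $a\mapsto a^*\eta$ induces a $\fg$-map $\beta:E\to E'$. It is a $G$-map because $-1$ acts as $-1$ on both sides. Set $\{\kappa,\kappa'\}=\beta(\kappa)(\kappa')$. Then
\[\{g\kappa_0a,\kappa'\}=a^*\eta(g^{-1}\kappa').\]
The elements $g\kappa_0a$ span $E$, so this formula gives sesquilinearity and uniqueness. It suffices to check the symmetry for $\kappa=\kappa_0$ and $\kappa'=g\kappa_0$. There it follows from Lemma \ref{lem:components} ii) and \eqref{eq:inverse}.
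\end{proof}

\subsection{Real Hyperbolic Space}
Let $X=\hyp^{n+2}$. In the notation of \cite{Zym}, $G$ is the Clifford matrix group $SL(2,\$\Gamma_{n+1})$ of \cite{Ahl}. Its subgroup $N$ consists of the matrices $T_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ with $x$ a paravector, and $L$ of the matrices $\diag(a,a^{*-1})$ with $a\in\$\Gamma_{n+1}$. Take $\exp\se=T_1$, so that $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Identify $\Cl^+(\fs)$ with $\Cl_{0,n}$ in the usual way, so that $\Spin(\fs)$ rotates paravectors by $x\mapsto axa^*$.

\begin{proposition}\label{prop:real}
For $X=\hyp^{n+2}$ we have $\A=\Cl_{0,n}$, $\Gamma=\$\Gamma_{n+1}$ and $E=\A^2$. The Lipschitz spinors are the non-zero pairs $(\xi,\eta)$ of elements of $\Gamma\cup\{0\}$ for which $\xi\bar\eta$ is a paravector, and $\{\kappa_1,\kappa_2\}=\xi_1^*\eta_2-\eta_1^*\xi_2$.
\end{proposition}
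\begin{proof}
Here $H_1=\diag(1,-1)$ and $\gamma_1=-1$. So $\A=\Cl_{0,n}$, there is one block, and $\mu(H_1)=2c+1$. The finite-dimensional module $\A^2$ is generated by $(1,0)\A$, which is the inducing module for $c=0$. Hence $c=0$ satisfies the dominance conditions, and is the least such integer. The resulting surjection $E\to\A^2$ is injective on the top weight space, so it is an isomorphism.

Thus $\rho(\diag(a,a^{*-1}))=a$, and our anti-involution is the reversal of $\Cl_{0,n}$. By Theorem \ref{thm:orbit} and the Bruhat decomposition, $S\Gamma$ consists of the pairs $(a,0)$ and $(xa,a)$, with $a\in\Gamma$ and $x$ a paravector. This is the stated set. The stated bracket has the properties that characterise ours in Proposition \ref{prop:bracket}.
\end{proof}

\section{Null Subalgebras and Multiflags}
From here on, $X^c$ is assumed to be spin only where this is stated. A null flag in Minkowski space can be recorded as a null bivector, that is, as an element of the Lie algebra. In this form the notion extends to every $X$.

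A \emph{null subalgebra} is a conjugate $\fn'$ of $\fn$; the form $B$ vanishes on it. Write $\fn'_{\rm ab}=\fn'/[\fn',\fn']$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}\se$ maps each positive eigenspace of $\operatorname{ad}\sh$ onto the next. Hence the simple root spaces generate $\fn$, and their sum is identified with $\fn_{\rm ab}$.

\begin{definition}[Multiflag]
A {\normalfont multiflag} is a null subalgebra $\fn'$ together with an isomorphism $\psi:\fn_{\rm ab}\to\fn'_{\rm ab}$ induced by some element of $G_0$.
\end{definition}
\noindent Each vector $Y$ of a fixed basis of $\fn_{\rm ab}$ gives an oriented null flag $[\fn',\fn']\subset[\fn',\fn']+\R\psi(Y)\subseteq\fn'$.

For $\hyp^{n+2}$ we have $\fg=\bigwedge^2\R^{1,n+2}$, and $\psi$ is a list $p\wedge v_0,\dots,p\wedge v_n$. Here $p$ is a future null vector and $(v_j)$ is an oriented orthonormal basis of $p^\perp/\R p$. This carries the same information as the multiflag $[[p;v_1,\dots,v_n]]$ of \cite{Zym}.

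\begin{lemma}\label{lem:flag}
The stabiliser in $G$ of the multiflag $(\fn,\mathrm{id})$ is $\pm N$.
\end{lemma}
\begin{proof}
The normaliser of $\fn$ is $P=LN$, and $\pm N$ acts trivially on $\fn_{\rm ab}$. If $l\in L$ acts trivially on $\fn_{\rm ab}$, it acts trivially on $\fn$, and by duality on $\theta\fn$. These generate $\fg$, which has no compact ideals. So $l=\pm1$.
\end{proof}
\noindent The elements of $G$ inducing a given multiflag therefore form two components $\pm gN$. A \emph{spin multiflag} is a multiflag with a choice of component. The space of spin multiflags is thus $G/N$.

\section{From Multiflags to Horospheres}
\subsection{Spin Decorations}
A \emph{horosphere} is a set $\mathcal H=gNo$. The stabiliser of $No$ is $MN$ \cite[Ch.~II, \S1]{HelG}. So $\mathcal H$ determines its \emph{centre} $gP$ and its \emph{translation group} $gNg^{-1}$, which acts simply transitively on it.

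\begin{definition}[Spin Decoration]
A {\normalfont spin decoration} on $\mathcal H$ is a translation-invariant field $W^{out}$ of adapted spin frames along $\mathcal H$, each of which carries $\fa^+$ to the chamber of directions pointing at the centre. The associated inward field is $W^{in}=W^{out}w$. The underlying field of frames is a {\normalfont decoration}.
\end{definition}
\noindent In real hyperbolic space, these are the parallel spin frame fields with the outward normal as a distinguished vector, and $w$ is the rotation by $\pi$ used in \cite{Mat,Zym}.

The frame $gF_0$ is based on $No$ and points at $\infty$ exactly when $g\in MN$. Hence the spin decorated horospheres are precisely the fields $gNF_0$, and they too form the manifold $G/N$.

The horosphere of a multiflag can be found directly. Each $x\in X$ has a Cartan involution $\theta_x$. This gives an inner product $B_x=-B(\cdot,\theta_x\cdot)$ on $\fg$ and on its subquotients.

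\begin{proposition}\label{prop:flaghoro}
Given a multiflag $(\fn',\psi)$, the points $x$ for which $\psi:(\fn_{\rm ab},B_o)\to(\fn'_{\rm ab},B_x)$ is an isometry form a horosphere. For each such $x$, exactly one $g\in G_0$ induces $\psi$ and sends $o$ to $x$. The frames $dg_o$ form a decoration.
\end{proposition}
\begin{proof}
By equivariance we may take $(\fn,\mathrm{id})$. Let $x=n\exp(D)o$. The map $\operatorname{Ad}(n\exp D)$ is an isometry from $B_o$ to $B_x$, and acts on $\fn_{\rm ab}$ with eigenvalues $e^{\alpha_j(D)}$. So the identity is an isometry exactly when $D=0$. Lemma \ref{lem:flag} gives the remaining claims.
\end{proof}

\subsection{The Correspondence}
\begin{theorem}\label{thm:main}
If $X^c$ is spin, the Lipschitz spinors, the spin multiflags and the spin decorated horospheres are $G$-equivariantly diffeomorphic, with $g\kappa_0$ corresponding to $gNF_0$.

If $X^c$ is not spin, every equivariant map from spin decorated horospheres to a finite-dimensional representation of $G$ identifies the two spin lifts of each decoration.
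\end{theorem}
\begin{proof}
Theorem \ref{thm:orbit} and Lemma \ref{lem:flag} identify the first two spaces with $G/N$. Proposition \ref{prop:flaghoro}, with $g$ lifted to the chosen component, gives the identification with the third. In the second case the two lifts are exchanged by $-1\in G$, which acts trivially by Proposition \ref{prop:dual}.
\end{proof}

\subsection{Explicit Form}
The upper half-space model is replaced by the coordinates $(n,D)\mapsto n\exp(D)o$ on $X$, with coordinate spin frame $F(n,D)=n\exp(D)F_0$. The chambers opposite to $\infty$ are the $nwP$, which we label by $n\in N$.

Two opposite chambers lie in the boundary of a unique maximal flat. A horosphere centred at either of them meets that flat exactly once, since $No\cap Ao=\{o\}$. The \emph{north pole} of a horosphere centred at $n$ is its point on the flat joining $n$ to $\infty$.

\begin{theorem}\label{thm:explicit}
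Suppose $X^c$ is spin. The horosphere of $\kappa\in S\Gamma$ is
\[\{go:\ |g^{-1}\kappa z|=|\kappa_0z|\text{ for every block }z\}.\]
\begin{itemize}
\item If $\eta(\kappa)=e^{\mu(D)}s\neq0$, its centre is the unique $n\in N$ with $nw\kappa_0=\kappa\,\eta(\kappa)^{-1}$. Its north pole is $(n,\operatorname{Ad}(w)D)$, and the spin decoration there is $F(n,\operatorname{Ad}(w)D)\,ws$.
\item If $\kappa=\kappa_0\xi$ with $\xi=e^{\mu(D)}s$, the horosphere is $N\times\{D\}$, with spin decoration $F(\cdot,D)\,s$.
\end{itemize}
In rank one, these two cases cover all Lipschitz spinors.
\end{theorem}
\begin{proof}
For the first claim we may take $\kappa=\kappa_0$. If $g=n\exp(D)k$, then $|g^{-1}\kappa_0z|=e^{-\nu_z(D)}|\kappa_0z|$, and the $\nu_z$ span $\fa^*$.

If $\eta(\kappa)\ne0$, Lemma \ref{lem:components} gives $\kappa=nw\exp(D)s\kappa_0$. Here $n$ is unique because $N\cap wNw^{-1}=1$. The spin frame $nw\exp(D)sF_0$ is based on the flat $nAo$, and is the one stated.

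In the second case $\kappa=\exp(D)s\kappa_0$, and the claim is immediate. In rank one there are only two Bruhat cells.
\end{proof}
\noindent In $\hyp^{n+2}$ this gives the centre $\xi\eta^{-1}$, diameter $|\eta|^{-2}$ and height $|\xi|^2$ found in \cite{Zym}.

\section{Lambda Lengths and Ptolemy Relations}
\subsection{Lambda Lengths}
Call two spin decorated horospheres $(\mathcal H_1,W_1)$, $(\mathcal H_2,W_2)$ \emph{opposite} if their centres are. Let $x_i$ be the point of $\mathcal H_i$ on the flat joining the centres.

\begin{definition}[Lambda Length]
Let $D_{12}\in\fa$ be the vector from $x_1$ to $x_2$, read in the frame $W_1^{in}(x_1)$. Parallel transport this spin frame along the geodesic to $x_2$, and let $s_{12}\in\Spin(\fp)$ carry the result to $W_2^{out}(x_2)$. The {\normalfont relative position} of the pair is $\ell_{12}=s_{12}\exp D_{12}$.

When $X^c$ is spin, the {\normalfont lambda length} is $\lambda_{12}=e^{\mu(D_{12})}s_{12}$. If the horospheres are not opposite we set $\lambda_{12}=0$.
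\end{definition}

\begin{lemma}\label{lem:position}
For opposite spin decorated horospheres $g_1N$, $g_2N$, we have $s_{12}\in M$ and $g_1^{-1}g_2\in Nw\ell_{12}N$.
\end{lemma}
\begin{proof}
After changing coset representatives and applying a spin isometry, we have $g_1=1$ and $g_2=w\exp(D)s$, with $s\in M$. The flat is $Ao$, with $x_1=o$ and $x_2=w\exp(D)o$. Since $W_1^{in}(o)=wF_0$, we get $D_{12}=D$.

Parallel transport from $x_1$ to $x_2$ is effected by the transvections $w\exp(tD)w^{-1}$. So it carries $wF_0$ to $w\exp(D)F_0$. As $W_2^{out}(x_2)=w\exp(D)F_0s$, we get $s_{12}=s$.
\end{proof}
\noindent In particular $\ell_{21}=\varepsilon\ell_{12}^*$, by \eqref{eq:inverse}. When $X^c$ is spin, $\lambda_{12}=\rho(\ell_{12})$ determines $\ell_{12}$.

\begin{theorem}\label{thm:lambda}
Suppose $X^c$ is spin. The spin decorated horospheres of $\kappa_1,\kappa_2\in S\Gamma$ have $\lambda_{12}=\{\kappa_1,\kappa_2\}$.
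\end{theorem}
\begin{proof}
Write $\kappa_i=g_i\kappa_0$. Then $\{\kappa_1,\kappa_2\}=\eta(g_1^{-1}g_2\kappa_0)$. By Lemmas \ref{lem:components} and \ref{lem:position}, this is $\rho(\ell_{12})$ for opposite horospheres and zero otherwise.
\end{proof}

\subsection{Computation in Rank One}
In any rank, define $\phi$ on a dense open subset of $N$ by
\[w^{-1}n^{-1}w\in Nw\,\phi(n)N,\qquad\phi(n)\in L.\]
By Lemma \ref{lem:position}, the relative position from $n_1wl_1N$ to $n_2wl_2N$ is
\begin{equation}\label{eq:phi}
l_1^*\,\phi(n_2^{-1}n_1)\,l_2.
\end{equation}
In real hyperbolic space, $\rho(\phi(T_x))=\{(x,1),(0,1)\}=x$. So the elements $\rho(\phi(n))$ take the place of paravectors.

In the other rank one spaces they have a closed form. There $\fn=\fg_\alpha\oplus\fg_{2\alpha}$. Every $n\ne1$ can be written as $\exp(tV+yZ)$, where $t,y\in\R$ and the vectors $V\in\fg_\alpha$, $Z\in\fg_{2\alpha}$ satisfy $[V,-\theta V]=2H_1$ and $[Z,-\theta Z]=H_1$.

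\begin{proposition}\label{prop:rankone}
Suppose $X$ has rank one, $2\alpha\in\Sigma$, and $X^c$ is spin. Put
\[q=t^2+iy,\qquad T=-\tfrac12[\theta V,[\theta V,Z]]\in\fm,\qquad w_V=\exp\left(-\tfrac\pi2(V+\theta V)\right).\]
Then $\rho(\phi(n))=|q|^{\mu(H_1)}\exp\big((\arg q)T\big)\,w_Vw^{-1}$.
\end{proposition}
\begin{proof}
The vectors $V,Z,\theta V,\theta Z$ generate a copy of $\mathfrak{su}(2,1)$ \cite[Ch.~IX, \S3]{Hel}. It integrates to a map $SU(2,1)\to\widehat G\to G$. Use the Hermitian form whose matrix $R$ has ones on the antidiagonal. After an automorphism, $\theta$ is minus the conjugate transpose, and in matrix units
\[V=\sqrt2(E_{12}-E_{23}),\qquad Z=iE_{13},\qquad H_1=\diag(1,0,-1).\]
Direct calculation gives $T=i\diag(1,-2,1)$ and $w_V=-R$.

Write $n^{-1}=n_1un_2$, with $n_1,n_2$ lower unitriangular and $u$ antidiagonal in $SU(2,1)$. The $(1,3)$ entry of $u$ equals that of $n^{-1}$, which is $-q$. Hence
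\[u=\diag(q,\bar q/q,1/\bar q)\,w_V=\exp\big((\log|q|)H_1+(\arg q)T\big)w_V.\]
In $G$ we have $w^{-1}n^{-1}w\in Nw^{-1}uwN$. So $\phi(n)=w^{-2}uw=uw^{-1}$.
\end{proof}

\subsection{The Ptolemy Relations}
Suppose $X^c$ is spin. Call a $k$-tuple of spin decorated horospheres \emph{generating} if its spinors generate $E$ as a right $\A$-module.

Since $S\Gamma$ generates $E$, such tuples exist for all large $k$, certainly for $k\ge\dim E$. Whenever they exist they form a dense open set. Indeed, failure to generate is an analytic condition which is insensitive to signs, and $S\Gamma/\{\pm1\}$ is connected.

\begin{theorem}\label{thm:ptolemy}
Let $\Lambda=(\lambda_{ij})$ be the matrix of lambda lengths of a generating $k$-tuple. There is a matrix $Q$ over $\A$ with $\Lambda Q\Lambda=\Lambda$. For any such $Q$, and any spin decorated horospheres $x,y$,
\[\lambda_{xy}=\sum_{i,j=1}^k\lambda_{xi}Q_{ij}\lambda_{jy}.\]
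\end{theorem}
\begin{proof}
The algebra of $k\times k$ matrices over $\A$ is semisimple by Lemma \ref{lem:algebra}, so $Q$ exists. Write $\kappa_x=\sum\kappa_ia_i$ and $\kappa_y=\sum\kappa_jb_j$. Let $a^*$ be the row $(a_i^*)$ and $b$ the column $(b_j)$. By Theorem \ref{thm:lambda}, the row $(\lambda_{xi})$ is $a^*\Lambda$ and the column $(\lambda_{jy})$ is $\Lambda b$. Hence
\[\lambda_{xy}=a^*\Lambda b=(a^*\Lambda)Q(\Lambda b).\qedhere\]
\end{proof}
\noindent In $\hyp^{n+2}$, any two spinors with distinct centres generate. Then $Q=\Lambda^{-1}$ is antidiagonal, and we recover the relation of \cite{MV,Zym}:
\[\lambda_{34}=\lambda_{31}\lambda_{21}^{-1}\lambda_{24}+\lambda_{32}\lambda_{12}^{-1}\lambda_{14}.\]

\subsection{Four Horospheres}
The last theorem concerns relative positions only. It therefore does not depend on our choice of $\A$, $\mu$ or $E$, and needs no spin hypothesis.

\begin{theorem}\label{thm:rigid}
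The following are equivalent.
\begin{enumerate}[label=\roman*)]
\item $X$ is a real hyperbolic space, up to scale.
\item Three pairwise opposite spin decorated horospheres are determined, up to the action of $G$, by $\ell_{12},\ell_{13},\ell_{23}$.
\item For four pairwise opposite spin decorated horospheres, $\ell_{34}$ is a function of $\ell_{12},\ell_{13},\ell_{14},\ell_{23},\ell_{24}$.
\end{enumerate}
\end{theorem}
\begin{proof}
A unique element of $G$ moves a pairwise opposite triple to the form $(N,\ w\ell_{12}N,\ nw\ell_{13}N)$. By \eqref{eq:phi}, $\ell_{32}=\ell_{13}^*\phi(n)\ell_{12}$. So ii) says exactly that $\phi$ is injective.

i) $\Rightarrow$ ii). This follows from $\rho(\phi(T_x))=x$.

ii) $\Rightarrow$ iii). Normalise the first two horospheres as above. The five given positions then determine the third and the fourth.

iii) $\Rightarrow$ ii). Let $d=\dim\fn$, and let $\omega$ span $\bigwedge^d\fn\subset\bigwedge^d\fg$. It is a highest weight vector, so the span of $G\omega$ is irreducible. Since $B(\omega,w\omega)\ne0$, the form induced by $B$ is non-degenerate on this span. For opposite $g_1N$, $g_2N$, Lemma \ref{lem:position} gives
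\[B(g_1\omega,g_2\omega)=\det\big(\operatorname{Ad}(\ell_{12})|_\fn\big)\,B(\omega,w\omega).\]

Suppose $\phi(n)=\phi(n')$. For a dense set of $g$, the quadruples $(N,wN,nwN,gN)$ and $(N,wN,n'wN,gN)$ are pairwise opposite and share the five given positions. By iii), $B(nw\omega-n'w\omega,g\omega)=0$ for these $g$, hence for all $g$. So $nw\omega=n'w\omega$. This gives $nwP=n'wP$, and $n=n'$.

ii) $\Rightarrow$ i). Suppose $\phi$ is injective. Let $\fg'=\theta\fn'\oplus\fl'\oplus\fn'$ be a subalgebra, with $\se\in\fn'\subset\fn$ and $\fa\subset\fl'\subset\fl$. We claim that
\begin{equation}\label{eq:dim}
\dim\fn'\le\dim\fl'.
\end{equation}
Let $G',N',L'$ be the corresponding connected subgroups. Then $w\in G'$ and $\operatorname{Ad}(w)\fn'=\theta\fn'$. So $(n_1,l,n_2)\mapsto n_1wln_2$ is an injective local diffeomorphism $N'\times L'\times N'\to G'$. By \eqref{eq:braid}, $\phi$ maps a neighbourhood of $\exp\se$ in $N'$ continuously into $L'$ or into $-L'$. Invariance of domain gives \eqref{eq:dim}.

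First let $\fg'$ be generated by the $\se_j$ and $\theta\se_j$. Since $[\se_i,\theta\se_j]\in\fa$, we have $\fl'=\fa$, and $\fn'$ is generated by the $\se_j$. By \eqref{eq:dim}, the $\se_j$ commute. For $i\ne j$,
\[0=[\theta\se_i,[\se_i,\se_j]]=t_i\,\alpha_j(\alpha_i^\vee)\,\se_j.\]
So the simple roots are orthogonal, and $X$ is a product of $r$ spaces of rank one.

Next suppose some $2\alpha_j$ is a root. Adjoin a non-zero $Z\in\fg_{2\alpha_j}$ and $\theta Z$ to the generators. By \cite[Ch.~IX, \S3]{Hel}, we get $\fg'\cong\mathfrak{su}(2,1)\oplus\mathfrak{sl}(2,\R)^{r-1}$. Then $\dim\fn'=r+2$ and $\dim\fl'=r+1$, contradicting \eqref{eq:dim}. So every factor is real hyperbolic.

Finally, the image of $w$ in $G_0$ is the product of the half-turns of the factors. Replacing $\se_j$ by $-\se_j$ inverts the $j$th half-turn, which is an involution by Lemma \ref{lem:turn}. So \eqref{eq:braid} holds with any $\sum\pm\se_j$ in place of $\se$. Thus $\phi$ takes values in $\{\pm1\}$ at the $2^r$ points $\exp(\sum\pm\se_j)$. Injectivity forces $r=1$.
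\end{proof}

\begin{remark}
Suppose $X^c$ is spin and two Lipschitz spinors generate $E$. They are opposite, since the bracket is non-zero. By homogeneity every opposite pair then generates, and Theorems \ref{thm:ptolemy} and \ref{thm:rigid} show that $X$ is real hyperbolic. In all other cases the spinors necessarily have more than two components.
\end{remark}

\appendix
\section*{Notation}
\noindent\begin{tabular}{ll}
\hline
$X$, $X^c$ & The symmetric space and its simply connected compact dual\\
$G_0$, $G$, $\widehat G$ & The connected isometry group, its spin cover, and its cover in $G_\C$\\
$w$, $\varepsilon$ & The half-turn and its square\\
$\A$, $\Gamma$ & The coefficient algebra and the Lipschitz group\\
$z$, $\nu_z$, $\mu$ & Blocks, their weights, and the map \eqref{eq:nu}\\
$E$, $S\Gamma$, $\kappa_0$ & The spinor module, the Lipschitz spinors, and the base spinor\\
$\xi_u$, $\xi$, $\eta$ & Extremal components\\
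$\ell_{ij}$, $\lambda_{ij}$ & Relative positions and lambda lengths\\
\hline
\end{tabular}

\end{document}
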